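\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}

\begin{document}

\title[Mobile sampling by a maximum principle]{A maximum principle proof of the surface density condition for mobile sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with the sharp constant, of the theorem of Jaye and Mitkovski that a regular set of large surface density is a set of mobile sampling. The proof examines the point where a weighted band-limited function is largest.
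\end{abstract}

\maketitle

\section{Introduction}

Sampling theory asks which measurements determine a band-limited function in a stable way. Let $\PW_2(K)$ be the space of functions in $L^2(\R^d)$ whose Fourier transform\footnote{Our convention is $\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\,dm_d(x)$, where $m_d$ is Lebesgue measure.} vanishes outside a compact set $K$. One looks for measures $\mu$ such that, for some $c>0$,
\[
c\,\|f\|_{L^2(\R^d)}\leq \|f\|_{L^2(\mu)}\quad\text{for all }f\in\PW_2(K).
\]
If $K$ is an interval and $\mu$ counts the points of a separated subset of $\R$, then by theorems of Beurling \cite{Beu} and Kahane \cite{Kah} it is enough that the lower density of the set exceed the length of $K$. For discrete sets in higher dimensions, density gives a necessary condition (Landau \cite{Lan}) but no sufficient one, since a band-limited function can vanish on a hypersurface.

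\subsection{The mobile sampling problem}
Unnikrishnan and Vetterli \cite{UV12,UV13} proposed sampling along curves and surfaces, and measured the size of such a set by its length or area per unit volume. Precise results are known for special families, such as parallel lines and spirals \cite{GRUV,JNR,RUZ}.

Jaye and Mitkovski \cite{JM} found a general sufficient condition: a mildly regular set of dimension $d-1$ is sampling once its lower surface density exceeds a certain multiple of the mean width of $K$. Jaye, Mitkovski and Vempati \cite{JMV} later obtained the best multiple. Both proofs begin by bounding the area of the zero set of a band-limited function. That step uses Jensen's formula on lines, the rectifiability of analytic sets, the Crofton formula, and an asymptotic estimate for integrals of $\log|f|$, which \cite{JM} derives with the help of a Remez inequality. A compactness argument with weak limits of measures then passes from zeros to small values.

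The purpose of this note is to give a direct proof that needs none of these steps. We build a weight $e^\psi$ from the Poisson integral of $\mu$, and show that the maximum of $|f|e^\psi$ can only occur next to a definite amount of the mass of $\mu$. The only tools are textbook properties of Poisson kernels and of band-limited functions.

\section{Main result}

Let $d\geq2$. We write $B(x,r)$ for an open ball, $\omega_k$ for the volume of the unit ball of $\R^k$, and $\Haus^{d-1}$ for Hausdorff measure, normalized to agree with $m_{d-1}$ on hyperplanes. Let $K\subset\R^d$ be a non-empty compact convex set. For $1\leq p\leq\infty$, the space $\PW_p(K)$ consists of the $f\in L^p(\R^d)$ whose distributional Fourier transform is supported in $K$. We always take the continuous representative of $f$. A closed set $\Gamma$ is a \emph{set of mobile sampling} for $\PW_p(K)$ if the measure $\mu=\Haus^{d-1}|_\Gamma$ satisfies, for some $c>0$,
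\begin{equation}\label{mobile}
c\,\|f\|_{L^p(\R^d)}\leq\|f\|_{L^p(\mu)}\quad\text{for all }f\in\PW_p(K).
\end{equation}
When $p=\infty$ this implies $c\sup_{\R^d}|f|\leq\sup_\Gamma|f|$, which is the formulation in \cite{JM}.

\subsection{The surface density}
The lower density of a locally finite positive Borel measure $\mu$ is
\[
\D^-(\mu)=\liminf_{r\to\infty}\,\inf_{x\in\R^d}\frac{\mu(B(x,r))}{\omega_dr^d}.
\]
The surface density of $\Gamma$ is $\D^-(\Gamma)=\D^-(\Haus^{d-1}|_\Gamma)$.

\subsection{Regular sets and measures}
Suppose that $\varphi:[0,1)\to[0,\infty)$ is continuous at $0$. Following \cite{JM}, we say that $\mu$ is \emph{$\varphi$-regular} when
\[
\mu(B(x,r))\leq\varphi(r)\,\omega_{d-1}r^{d-1}\qquad(x\in\R^d,\ 0<r<1),
\]
and we use the same term for a closed set $\Gamma$ when $\Haus^{d-1}|_\Gamma$ has this property.

\subsection{The mean width}
Put $h_K(y)=\max_{\xi\in K}\xi\cdot y$. The width of $K$ in the direction $\theta\in\Sph^{d-1}$ is $h_K(\theta)+h_K(-\theta)$, and its average over the sphere is
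\[
\W(K)=\frac{2}{d\omega_d}\int_{\Sph^{d-1}}h_K\,d\Haus^{d-1}.
\]

\begin{thm}\label{main}
Let
\[
A_d=\frac d2\cdot\frac{\omega_d}{\omega_{d-1}}.
\]
Every $\varphi$-regular measure $\mu$ with
\begin{equation}\label{density}
\D^-(\mu)>\varphi(0)\,A_d\,\W(K)
\end{equation}
satisfies \eqref{mobile} for each $1\leq p\leq\infty$. In particular, a $\varphi$-regular set $\Gamma$ with $\D^-(\Gamma)>\varphi(0)A_d\W(K)$ is a set of mobile sampling for all the spaces $\PW_p(K)$.
\end{thm}

Some remarks on the statement:
\begin{enumerate}
\item Theorem 2.1 of \cite{JM} has $\frac{3d^2}{2d+4}$ in place of $\frac d2$. Since $\frac d2\leq\frac{3d^2}{2d+4}$, it follows from Theorem \ref{main}.
\item For sets $\Gamma$ and origin-symmetric $K$, Theorem \ref{main} is Theorem 1.1 of \cite{JMV}. Our contribution is the proof, which handles measures and non-symmetric spectra at no extra cost. The constant $A_d$ cannot be lowered; see Section \ref{example}.
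\item The proof is effective. It uses $\mu$ only through the inequalities \eqref{balls} below, and $c$ can be computed from $K$, $p$ and the constants there.
\end{enumerate}

The proof has two components. The first is a maximum principle (Proposition \ref{maxprinciple}), which bounds the half-Laplacian of $\psi$ from below at a maximum of $|f|e^\psi$. The second is the choice of a weight $\psi$ that violates this bound away from the mass of $\mu$ (Proposition \ref{ballprop}).

Both have precedents. Our weight is a potential of the difference between a small-scale and a large-scale average of $\mu$. For the ordinary Laplacian and Fock spaces, this device is due to Berndtsson and Ortega-Cerd\`a \cite{BO}; see \cite{OSV} for complex hypersurfaces. The link between exponential type and one-sided bounds on the half-Laplacian is familiar from Beurling--Malliavin theory \cite{MNH}, and Cohen \cite{Co} uses it line by line in $\R^d$. Olevskii and Ulanovskii \cite{OU1} prove Beurling's sampling theorem in $\R^d$ by restricting $f$ to a line through a point where $|f|$ is largest. The passage from $L^\infty$ to $L^p$ is the standard one, used also in \cite{OU2,JM}.

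\section{Proof of Theorem \ref{main}}

\subsection{The main propositions}
The Poisson kernel of $\R^d$ is
\[
P_t(x)=\frac{1}{\pi\omega_{d-1}}\,\frac{t}{(t^2+|x|^2)^{(d+1)/2}},\qquad t>0.
\]
Its Fourier transform is $e^{-2\pi t|\xi|}$ \cite[Chapter III, \S2]{St}, so that
\begin{equation}\label{poisson}
P_s*P_t=P_{s+t},\quad\int_{\R^d}P_t\,dm_d=1,\quad\int_{\R^{d-1}\times\{0\}}P_t\,dm_{d-1}=\frac1{\pi t}.
\end{equation}
(By Fourier inversion, the last integral equals $\int_\R e^{-2\pi t|\tau|}d\tau$.)

Let $C^2_b$ be the class of real $C^2$ functions on $\R^d$ that are bounded together with their first and second derivatives. The half-Laplacian of $\psi\in C_b^2$ is
\begin{equation}\label{halflap}
\begin{split}
\Lambda\psi(x)&=\lim_{t\to0^+}\frac{\psi(x)-P_t*\psi(x)}{t}\\
&=\frac1{2\pi\omega_{d-1}}\int_{\R^d}\frac{2\psi(x)-\psi(x+y)-\psi(x-y)}{|y|^{d+1}}\,dm_d(y).
\end{split}
\end{equation}
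The second equality holds by dominated convergence, because $P_t$ is even and the last numerator is $O(\min(1,|y|^2))$.

\begin{prop}\label{maxprinciple}
Let $f\in\PW_\infty(K)$, $f\not\equiv0$, and let $\psi\in C_b^2$. If $|f|e^\psi$ attains its maximum over $\R^d$ at $x_0$, then
\[
\Lambda\psi(x_0)\geq-\pi A_d\W(K).
\]
\end{prop}

We prove this in Section \ref{maxsec}. Here we deduce from it the next statement, and then the theorem.

\begin{prop}\label{ballprop}
Let $\mu$ be $\varphi$-regular and satisfy \eqref{density}. There is $c>0$ such that, whenever $f\in\PW_\infty(K)$ tends to $0$ at infinity, some ball $B$ satisfies
\[
\mu(B)\geq c\qquad\text{and}\qquad|f|\geq c\,\|f\|_\infty\ \text{ on }B.
\]
\end{prop}

\subsection{Preliminaries}
If $f\in\PW_p(K)$, then $f=f*\phi$ for any Schwartz function $\phi$ with $\widehat\phi=1$ near $K$. Hence $f$ is smooth and bounded, and it satisfies Bernstein's inequality
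\begin{equation}\label{bernstein}
\|\nabla f\|_\infty\leq C_K\|f\|_\infty.
\end{equation}

The hypotheses on $\mu$ turn into bounds for its Poisson integral.

\begin{lem}\label{poissonlem}
Let $\mu$ be $\varphi$-regular, $a>\varphi(0)$ and $0<b<\D^-(\mu)$. There is $C_0$ such that, for all $x\in\R^d$ and $r,t>0$,
\begin{gather}
b\,\omega_dr^d-C_0\leq\mu(B(x,r))\leq a\,\omega_{d-1}r^{d-1}+C_0\,\omega_dr^d,\label{balls}\\
b-C_0P_t(0)\leq P_t*\mu(x)\leq\frac a{\pi t}+C_0.\label{poissonbounds}
\end{gather}
\end{lem}

\begin{proof}
The lower bound in \eqref{balls} holds for large $r$ by the definition of $\D^-(\mu)$, and for the remaining $r$ once $C_0$ is large. For the upper bound, choose $r_0\in(0,1)$ with $\varphi\leq a$ on $[0,r_0]$. This settles the case $r\leq r_0$, and a ball of radius $r>r_0$ is covered by $O((r/r_0)^d)$ balls of radius $r_0$.

For $0<u<P_t(0)$, the set $\{P_t>u\}$ is a ball $B(0,r(u))$. Put $r=r(u)$ in \eqref{balls} and integrate over $u$. The integrals of $\mu(B(x,r(u)))$, $\omega_dr(u)^d$ and $\omega_{d-1}r(u)^{d-1}$ are, respectively, $P_t*\mu(x)$ and the two integrals in \eqref{poisson}. This gives \eqref{poissonbounds}.
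\end{proof}

\subsection{The proof of Proposition \ref{ballprop}}

\begin{proof}
Write $V=A_d\W(K)$. By \eqref{density} we can choose $a,\lambda,b$ with
\[
\varphi(0)<a<\lambda\qquad\text{and}\qquad\lambda V<b<\D^-(\mu).
\]
Since $P_t(0)\to0$ as $t\to\infty$, \eqref{poissonbounds} provides $R\geq1$ and $\delta>0$ such that $P_R*\mu\geq\lambda V+\delta$ on $\R^d$.

Fix a smooth probability density $\chi$ supported in $B(0,1)$. Let $\rho\in(0,1)$, to be chosen at the end; the constants $C,C_1$ below depend on neither $\rho$ nor $f$. Put $\chi_\rho=\rho^{-d}\chi(\cdot/\rho)$ and
\[
g=\chi_\rho*\mu,\qquad\psi=\frac\pi\lambda\int_0^RP_t*g\,dt.
\]
By \eqref{balls}, $g$ belongs to $C^2_b$, hence so does $\psi$, and
\begin{equation}\label{gbound}
0\leq g(x)\leq\|\chi\|_\infty\,\rho^{-d}\mu(B(x,\rho))\leq C/\rho.
\end{equation}

We need two properties of $\psi$. First, $P_t*g\leq C/\rho$ by \eqref{gbound}, and $P_t*g=\chi_\rho*(P_t*\mu)\leq\frac{a}{\pi t}+C_0$ by \eqref{poissonbounds}. Using the former for $t\leq\rho$ and the latter for $t>\rho$, we get
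\begin{equation}\label{size}
0\leq\psi\leq\frac a\lambda\log\frac1\rho+C_1.
\end{equation}
Second, the semigroup law gives
\[
\psi-P_s*\psi=\frac\pi\lambda\Bigl(\int_0^sP_t*g\,dt-\int_R^{R+s}P_t*g\,dt\Bigr).
\]
Divide by $s$ and let $s\to0^+$. As $P_R*g=\chi_\rho*(P_R*\mu)\geq\lambda V+\delta$, we find
\begin{equation}\label{barrier}
\Lambda\psi=\frac\pi\lambda\,(g-P_R*g)\leq\frac\pi\lambda\,(g-\delta)-\pi V.
\end{equation}

Now take $f$ as in the statement; we may assume $\|f\|_\infty=1$. The function $|f|e^\psi$ tends to $0$ at infinity, so it attains its maximum at some point $x_0$. Let $B=B(x_0,\rho)$. Proposition \ref{maxprinciple} and \eqref{barrier} force $g(x_0)\geq\delta$, and so by \eqref{gbound}
\[
\mu(B)\geq\delta\rho^d/\|\chi\|_\infty.
\]
Since $\psi\geq0$, the maximum $|f(x_0)|e^{\psi(x_0)}$ is at least $1$. Thus \eqref{size} and \eqref{bernstein} give
\[
|f|\geq e^{-C_1}\rho^{a/\lambda}-C_K\,\rho\quad\text{on }B.
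\]
Because $a/\lambda<1$, we can fix $\rho$, independently of $f$, so small that the right-hand side is positive.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
The set $K_\kap=K+\overline{B(0,\kap)}$ has mean width $\W(K)+2\kap$, so for a small $\kap>0$ condition \eqref{density} holds with $K_\kap$ in place of $K$. Let $c$ be the constant of Proposition \ref{ballprop} for $K_\kap$. Fix a Schwartz function $\eta$ with $\eta(0)=1$ and $\widehat\eta$ supported in $B(0,\kap)$.

For $f\in\PW_p(K)$ and $x\in\R^d$, the function $f_x=f\,\eta(\cdot-x)$ belongs to $\PW_\infty(K_\kap)$ and tends to $0$ at infinity. Therefore
\[
c^{1+1/p}|f(x)|\leq c^{1+1/p}\|f_x\|_\infty\leq\|f\,\eta(\cdot-x)\|_{L^p(\mu)}.
\]
Taking the $L^p(\R^d)$ norm in $x$, with Tonelli's theorem if $p<\infty$, we obtain
\[
c^{1+1/p}\|f\|_{L^p(\R^d)}\leq\|\eta\|_{L^p(\R^d)}\|f\|_{L^p(\mu)}.\qedhere
\]
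\end{proof}

\section{The proof of the maximum principle}\label{maxsec}

We use two classical facts. The first is the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho} combined with the Phragm\'en--Lindel\"of principle. The second is the Poisson inequality in a half-plane \cite[Chapter II, \S4]{Ga}.

\begin{fact}\label{growth}
Every $f\in\PW_\infty(K)$ extends to an entire function on $\mathbb C^d$, and $|f(x+iy)|\leq\|f\|_\infty e^{2\pi h_K(-y)}$ for $x,y\in\R^d$.
\end{fact}

\begin{fact}\label{halfplane}
If an entire function $F\not\equiv0$ of one variable is bounded in the upper half-plane, then
\[
\log|F(it)|\leq\frac1\pi\int_\R\frac{t}{s^2+t^2}\log|F(s)|\,ds\qquad(t>0).
\]
\end{fact}

\begin{proof}[Proof of Proposition \ref{maxprinciple}]
Since $f(x_0)\neq0$, we may translate and multiply $f$ by a constant so that $x_0=0$ and $f(0)=1$. Then $\log|f(y)|\leq\psi(0)-\psi(y)$ for all $y\in\R^d$, whence
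\[
\log|f(y)f(-y)|\leq Q(y):=2\psi(0)-\psi(y)-\psi(-y).
\]
Fix $\theta\in\Sph^{d-1}$, and put $w=h_K(\theta)+h_K(-\theta)$ and $G(z)=f(z\theta)f(-z\theta)$. By Fact \ref{growth}, $e^{2\pi iwz}G(z)$ is entire and bounded in the upper half-plane. Fact \ref{halfplane} therefore yields
\[
\log|G(it)|-2\pi wt\leq\frac2\pi\int_0^\infty\frac{t}{s^2+t^2}\,Q(s\theta)\,ds.
\]
The function $G$ is even and $G(0)=1$, so $\log|G(it)|=O(t^2)$ as $t\to0$. Also $Q(s\theta)=O(\min(1,s^2))$. Dividing by $t$ and letting $t\to0^+$, we obtain by dominated convergence
\[
\int_0^\infty\frac{Q(s\theta)}{s^2}\,ds\geq-\pi^2\bigl(h_K(\theta)+h_K(-\theta)\bigr).
\]
Finally, write \eqref{halflap} in polar coordinates:
\begin{align*}
\Lambda\psi(0)&=\frac1{2\pi\omega_{d-1}}\int_{\Sph^{d-1}}\int_0^\infty\frac{Q(s\theta)}{s^2}\,ds\,d\Haus^{d-1}(\theta)\\
&\geq-\frac{\pi}{\omega_{d-1}}\int_{\Sph^{d-1}}h_K\,d\Haus^{d-1}=-\pi A_d\W(K).\qedhere
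\end{align*}
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Example}\label{example}

We recall, in the case $p=\infty$, the example of \cite[Section 5]{JM} showing that $A_d$ is optimal. Let $K=[-1,1]^d$. Then $h_K(\theta)=\sum_n|\theta_n|$ and $\int_{\Sph^{d-1}}|\theta_n|\,d\Haus^{d-1}=2\omega_{d-1}$, so $A_d\W(K)=2d$.

For $0<\eps<\frac14$, let $\Gamma_\eps$ consist of the points with one coordinate in $\frac12\mathbb Z$ and all other coordinates at distance at least $\eps$ from $\frac12\mathbb Z$. This is a periodic union of $(d-1)$-dimensional cubes at mutual distance at least $\eps$, so it is $\varphi$-regular for some $\varphi$ equal to $1$ near $0$. Its density $2d(1-4\eps)^{d-1}$ tends to $A_d\W(K)$ as $\eps\to0$. Yet $\prod_n\sin(2\pi x_n)$ belongs to $\PW_\infty(K)$ and vanishes on $\Gamma_\eps$. By \cite[Theorem 1.2]{JMV}, the constant is also optimal when $K$ is a ball.

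\end{document}
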